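\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\U}{\mathbb{U}}
\newcommand{\diag}{\operatorname{Diag}}

\title{The negative tetrahedron revisited: a short proof of strong determination by the Hermitian spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wissing and Van Dam showed that a twin expansion of the negative tetrahedron is determined up to isomorphism by its Hermitian spectrum precisely when at least three of its four twin classes have the same size. Most of their proof is spent on a case analysis of the digraphs with one negative eigenvalue. We give a short, self-contained proof of the full theorem in which this analysis is not needed. Two applications of an elementary fact about Hermitian forms label the vertices with fourth roots of unity, after which the pigeonhole principle identifies the digraph.

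\medskip\noindent
\textit{Keywords:} Hermitian adjacency matrix, Cospectral digraphs, Negative tetrahedron, Inertia
\end{abstract}

\section{Introduction}
How much of a directed graph can be recovered from its eigenvalues? For the Hermitian adjacency matrix of Liu and Li \cite{LL} and Guo and Mohar \cite{GM}, the answer is rarely ``everything''. Reversing all arcs preserves the spectrum, and so do several switching operations. For this reason, Mohar \cite{M} studied spectral determination up to these operations.

Wissing and Van Dam \cite{WD} asked for determination up to isomorphism, and found the first infinite family of connected digraphs with this property. They start from a digraph on four vertices, the \textit{negative tetrahedron}, replace each vertex by a class of twins, and possibly add isolated vertices. Their main theorem states that the result is determined by its spectrum if and only if at least three of the four classes have equal size.

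The hard part is to show that a cospectral mate is again an expansion of the negative tetrahedron. In \cite[Sec.~4]{WD}, this is deduced from a classification of the digraphs with exactly one negative eigenvalue. That classification locates a negative triangle by means of the trace of $H^3$, analyzes determinants to list the extensions to four and five vertices, and uses two further arguments to exclude larger digraphs without twins.

Related classifications concern a single \textit{positive} eigenvalue. Smith \cite{S} proved that a graph with this property is complete multipartite, apart from isolated vertices. Yuan, Wang and Xu \cite{YWX} obtained the analogue for digraphs (see also its statement in \cite{HF}). Lu, Wang and Huang \cite{LWH} treated complex unit gain graphs, a setting that includes the negative of a Hermitian adjacency matrix. We use none of these results.

The contribution of this note is a direct proof of the structural step, Theorem~\ref{thm:class}. It uses no interlacing, no determinants and no list of small digraphs. The only matrix identity that has to be excluded says that a fourth root of unity is the difference of two others. The main theorem of \cite{WD} then follows, as Theorem~\ref{thm:main}, from a short eigenvector computation. The statements are known, and only the route to them is offered as new. The proofs require nothing beyond the spectral theorem and Sylvester's law of inertia.

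\section{Preliminaries}
\subsection{Terminology and notation}
All digraphs are finite and loopless. Two opposite arcs form a \textit{digon}. Two vertices are \textit{adjacent} if an arc joins them in at least one direction, and a \textit{clique} is a set of pairwise adjacent vertices. We write $\U=\{1,-1,i,-i\}$, and use $e_u$ for a standard unit vector and $J$ for the all-ones matrix.

\begin{definition}\cite{GM,LL}
The \textit{Hermitian} $H=H(D)$ of a digraph $D$ has $H_{uv}=1$ if $u$ and $v$ form a digon, $H_{uv}=i$ and $H_{vu}=-i$ if $(u,v)$ is an arc and $(v,u)$ is not, and zeros elsewhere.
\end{definition}

In particular, $H$ has zero diagonal and \emph{no entry of $H$ equals $-1$}. The rank and the spectrum of $D$ are those of $H$, and eigenvalues are counted with multiplicity.

\begin{definition}\cite{WD}
A digraph $D$ is \textit{strongly determined by its Hermitian spectrum (SHDS)} if all digraphs with the same spectrum as $D$ are isomorphic to $D$.
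\end{definition}

\subsection{A known result}
The next lemma is a standard form of the reverse Cauchy--Schwarz inequality. Its real counterpart is familiar from the theory of Lorentzian matrices, for which see, e.g., \cite[Sec.~2]{BHKL}.

\begin{lemma}\label{lem:form}
Let $H$ be a Hermitian matrix with exactly one negative eigenvalue. Suppose that
\[ Hy\neq 0,\qquad y^*Hy=y^*Hx=0,\qquad x^*Hx\leq 0. \]
Then $Hx$ is a scalar multiple of $Hy$.
\end{lemma}
\begin{proof}
Let $f$ be an eigenvector for the negative eigenvalue. By the spectral theorem, if $z\perp f$ and $z^*Hz\leq 0$, then $Hz=0$. Hence $y\not\perp f$, so we may choose $c$ such that $z=x-cy$ is orthogonal to $f$. Now $z^*Hz=x^*Hx\leq 0$, and thus $Hx=cHy$.
\end{proof}

\subsection{Twins}
\begin{definition}\cite{WD}
Let $D$ be a digraph on $\{1,\dots,k\}$. An \textit{expansion vector} is an integer vector $t=[t_0~t_1~\cdots~t_k]$ with $t_0\geq 0$ and $t_1,\dots,t_k\geq 1$. The vertex set of the \textit{twin expansion} $TE(D,t)$ is the disjoint union of sets $V_0,\dots,V_k$ with $|V_j|=t_j$. The vertices in $V_0$ are isolated. For $j,l\geq1$, there is an arc from $u\in V_j$ to $v\in V_l$ exactly when $(j,l)$ is an arc of $D$.
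\end{definition}

\section{The negative tetrahedron}
\subsection{Labels}
\begin{definition}\cite{WD}
The \textit{negative tetrahedron} $K^-$ has vertices $1,2,3,4$, digons $\{1,2\}$ and $\{3,4\}$, and further arcs $(1,3)$, $(3,2)$, $(2,4)$ and $(4,1)$.
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,vertex/.style={circle,draw,minimum size=2em,inner sep=0pt}]
\node[vertex] (a) at (1.2,0) {$1$};
\node[vertex] (b) at (-1.2,0) {$-1$};
\node[vertex] (c) at (0,1.2) {$i$};
\node[vertex] (d) at (0,-1.2) {$-i$};
\draw (a)--(b); \draw (c)--(d);
\draw[->] (a)--(c); \draw[->] (c)--(b); \draw[->] (b)--(d); \draw[->] (d)--(a);
\end{tikzpicture}
\caption{$K^-$, with each vertex shown by its label. Undirected lines are digons.}
\label{fig:K}
\end{figure}

Give the vertices the labels $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(1,-1,i,-i)$, as in Figure~\ref{fig:K}. Then $H(K^-)_{jk}=-\sigma_j\bar\sigma_k$ for $j\neq k$. Multiplying all labels by an element of $\U$ is therefore an automorphism, so $K^-$ is vertex-transitive. Moreover, a digraph with Hermitian $H$ is a twin expansion of $K^-$ exactly when its non-isolated vertices have labels $s_u\in\U$, with all four labels in use, such that
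\begin{equation}\label{eq:labels}
H_{uv}=\begin{cases}-s_u\bar s_v&\text{if } s_u\neq s_v,\\ 0&\text{if } s_u=s_v.\end{cases}
\end{equation}
Such partitions into four classes appear already in \cite[Thm.~5.1(ii)]{GM}.

\subsection{The spectra of expansions of $K^-$}
The following facts are also derived in \cite{WD}, from a quotient matrix and its characteristic polynomial. Up to sign, they are classical facts about complete multipartite graphs; cf.~\cite{EH}.

\begin{lemma}\label{lem:spec}
Let $D=TE(K^-,t)$.
\begin{enumerate}
\item[(i)] $D$ has three positive eigenvalues and one negative eigenvalue, and the product of these four is $-3t_1t_2t_3t_4$. Permuting $t_1,\dots,t_4$ does not change the spectrum.
\item[(ii)] A number $\lambda>0$ is an eigenvalue of multiplicity at least $2$ if and only if at least three of $t_1,\dots,t_4$ equal $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
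Put $T=\diag(t_1,\dots,t_4)$, $r=[\sqrt{t_1}~\cdots~\sqrt{t_4}]^\top$ and
\[ B=T^{1/2}(I-J)T^{1/2}=T-rr^\top. \]
For $j=1,\dots,4$, let column $j$ of $W$ equal $\sigma_j/\sqrt{t_j}$ on $V_j$ and $0$ elsewhere. Then $W^*W=I$ and $H(D)=WBW^*$, so the spectrum of $D$ is that of $B$, supplemented with zeros. Since $I-J$ has eigenvalues $1,1,1,-3$, the first claim in (i) follows from Sylvester's law and $\det B=-3\det T$. Permuting the $t_j$ conjugates $B$ by a permutation matrix, which gives the second.

For (ii), let $m$ of $t_1,\dots,t_4$ equal $\lambda$. The equation $Bx=\lambda x$ reads
\[ (t_j-\lambda)x_j=r_j\,(r^\top x),\qquad j=1,\dots,4. \]
If $m=0$, then $x$ is determined by $r^\top x$, so the multiplicity is at most $1$. If $m\geq1$, the equations say exactly that $r^\top x=0$ and that $x_j=0$ whenever $t_j\neq\lambda$, so the multiplicity is $m-1$.
\end{proof}

\section{Digraphs with one negative eigenvalue}
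We now come to the argument that replaces the case analysis of \cite[Sec.~4]{WD}.

\begin{theorem}\label{thm:class}
A digraph of rank at least $4$ with exactly one negative eigenvalue is a twin expansion of $K^-$.
\end{theorem}
\begin{proof}
We may delete the isolated vertices, so that the Hermitian $H$ has no zero column. Fix a maximal clique $C$.

\smallskip\noindent\textit{Step 1: reduction to $C$.}
For $u\in C$, put $\pi(u)=u$. For $u\notin C$, use maximality to choose a vertex $\pi(u)\in C$ that is not adjacent to $u$. Lemma~\ref{lem:form}, with $x=e_u$ and $y=e_{\pi(u)}$, gives
\[ He_u=c_u\,He_{\pi(u)}. \]
Here $c_u\in\U$, because both columns are nonzero and have their entries in $\U\cup\{0\}$. The columns indexed by $C$ thus span the column space of $H$, whence $|C|\geq4$. Since $H$ is Hermitian, we also obtain $H_{uv}=\bar c_uc_vH_{\pi(u)\pi(v)}$ for all $u,v$.

\smallskip\noindent\textit{Step 2: the labels.}
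Fix $o\in C$, and define labels in $\U$ by
\[ s_o=1,\qquad s_j=-H_{jo}\quad(j\in C\setminus\{o\}),\qquad s_u=\bar c_u\,s_{\pi(u)}\quad(u\notin C). \]
The Hermitian matrix $G$ with entries $G_{uv}=\bar s_uH_{uv}s_v$ is similar to $H$. By construction, $G_{uv}=G_{\pi(u)\pi(v)}$ for all $u,v$, and $G_{jo}=G_{oj}=-1$ for all $j\in C\setminus\{o\}$.

We claim that $G_{jk}=-1$ for all distinct $j,k\in C\setminus\{o\}$ as well. If not, then $G_{jk}\in\{1,i,-i\}$, and $x=e_j-e_k$ satisfies
\[ e_o^*Gx=0,\qquad x^*Gx=-2\operatorname{Re}G_{jk}\leq0. \]
By Lemma~\ref{lem:form}, $Gx$ is a multiple of $Ge_o$, so it is constant on $C\setminus\{o\}$. Comparing its entries at $k$ and at a vertex $l\in C\setminus\{o,j,k\}$ yields
\[ G_{kj}=G_{lj}-G_{lk}. \]
All three entries lie in $\U$. The left-hand side therefore has modulus $1$, whereas the right-hand side has modulus $0$, $\sqrt2$ or $2$. This contradiction proves the claim, and hence
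\begin{equation}\label{eq:fibres}
H_{uv}=\begin{cases}-s_u\bar s_v&\text{if }\pi(u)\neq\pi(v),\\ 0&\text{if }\pi(u)=\pi(v).\end{cases}
\end{equation}

\noindent\textit{Step 3: counting.}
As $-1$ is not an entry of $H$, equation \eqref{eq:fibres} shows that vertices in different fibers of $\pi$ have different labels. There are at least four fibers and only four labels. So there are exactly four fibers, each carrying a single label, and \eqref{eq:fibres} becomes \eqref{eq:labels}.
\end{proof}

\section{The SHDS expansions of $K^-$}
We can now prove the main theorem of \cite{WD}. Counting digons to obtain necessity is an idea from that paper.

\begin{theorem}[{\cite[Thm.~5.3]{WD}}]\label{thm:main}
For every expansion vector $t=[t_0~t_1~t_2~t_3~t_4]$, the digraph $D=TE(K^-,t)$ is SHDS if and only if at least three of $t_1,t_2,t_3,t_4$ are equal.
\end{theorem}
\begin{proof}
Suppose that $D$ is SHDS, and let $a\leq b\leq c\leq d$ be the numbers $t_1,\dots,t_4$ in increasing order. By Lemma~\ref{lem:spec}(i), the expansions with vectors $[t_0~a~b~c~d]$ and $[t_0~a~d~b~c]$ are both cospectral to $D$, and hence isomorphic. They have $ab+cd$ and $ad+bc$ digons, respectively. Thus $(c-a)(d-b)=0$, which means that $a=b=c$ or $b=c=d$.

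Conversely, suppose that $t_1,\dots,t_4$ are $a,a,a,b$ in some order, where $a=b$ is allowed, and let $D'$ be cospectral to $D$. By Lemma~\ref{lem:spec}(i), $D'$ has rank $4$ and exactly one negative eigenvalue. So $D'\cong TE(K^-,t')$ for some $t'$, by Theorem~\ref{thm:class}. By Lemma~\ref{lem:spec}(ii), $a$ is a multiple eigenvalue of $D$, hence of $D'$, and therefore $t'_1,\dots,t'_4$ are $a,a,a,b'$ in some order. The product of the nonzero eigenvalues gives $b'=b$, and the number of vertices then gives $t'_0=t_0$. Thus $D$ and $D'$ differ at most in which vertex of $K^-$ is expanded $b$ times. Since $K^-$ is vertex-transitive, $D'\cong D$.
\end{proof}

\section{Closing remarks regarding rank three}
Although Theorem~\ref{thm:main} does not need it, the proof of Theorem~\ref{thm:class} also yields the remaining case of the classification in \cite[Thms.~4.2 and 4.8]{WD}. Suppose that $D$ has rank $3$ and exactly one negative eigenvalue. Step~1 gives $|C|\geq3$. If $|C|\geq4$, then Steps~2 and~3 would make $D$ an expansion of $K^-$, which has rank $4$. So $|C|=3$, and the three columns of $G$ indexed by $C$ are linearly independent. In Step~2, the conclusion that $G(e_j-e_k)$ is a multiple of $Ge_o$ is then already a contradiction, so \eqref{eq:fibres} holds with three fibers.

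These fibers carry disjoint sets of labels. If each carries a single label, then $D$ is a twin expansion of $K^-$ minus a vertex. Otherwise, one fiber carries two labels, and $D$ is a twin expansion of $K^-$ minus a digon or of $K^-$ minus an arc of its directed $4$-cycle. These are the three digraphs called $T^-$, $T^-_a$ and $T^-_b$ in \cite{WD}.

\end{document}
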